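\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\stack}{stack}
\DeclareMathOperator{\estim}{estim}
\DeclareMathOperator{\dist}{d}
\newcommand{\mass}[1]{\lvert #1\rvert}
\newcommand{\ZZ}{\mathbb Z}
\title{A short proof of the stacking formula for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The stacking number of a graph, due to Csern\'ak and Soukup, is the number of
pebbles needed to ensure that pebbling moves can gather all surviving pebbles
on one vertex. Their conjectured formula for trees was proved by Fairfax-Ball.
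We give a short self-contained proof. The upper bound comes from one lemma,
proved by deleting leaves: a configuration on a tree is stackable if it
outweighs the degree function under every weighting whose values at adjacent
vertices differ by a factor of two. For the lower bound we recall an argument
of Csern\'ak and Soukup. The proof also shows that, at the threshold, the final
vertex can be prescribed, provided it is not an unoccupied leaf.
\end{abstract}
\maketitle

\section{Introduction}
In graph pebbling, a player may trade two pebbles on a vertex for one pebble on
a neighbour. Csern\'ak and Soukup~\cite{cs} asked how many pebbles are needed
so that, however they are placed, such trades can leave exactly one vertex
occupied. This threshold is the stacking number $\stack(G)$.

Their Conjecture~10.3 predicts its value for trees. Given a vertex $r$ of a
tree $T$, let $\ell_T(r)$ count the leaves other than $r$, and set
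\begin{equation}\label{eq:estimator}
 E_T(r)=1+\ell_T(r)+\sum_{v=r\text{ or }\deg_T(v)>1}\deg_T(v)2^{\dist(r,v)},
 \qquad \estim(T)=\max_{r\in V(T)}E_T(r),
\end{equation}
where $\dist$ is distance in $T$. Fairfax-Ball~\cite{fb} settled the conjecture.

\begin{theorem}[Fairfax-Ball]\label{thm:main}
If $T$ is a finite tree of order at least two, then
\[
 \stack(T)=\estim(T).
\]
\end{theorem}

The lower bound has a short proof by Csern\'ak and
Soukup~\cite[Theorem~5.2]{ash}, who obtained the upper bound only under their
Almost Stacked Hypothesis. To our knowledge, the one unconditional proof of the
upper bound so far is that of~\cite{fb}. It attaches recursive messages to the
edges and scores to the vertices, and relates the scores to stackability.
Assuming that no score is positive, it then classifies the pairs of messages on
an edge, builds weights from an auxiliary partial orientation, cancels error
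terms by a charging scheme, and merges the sources of the orientation into one
root.

We replace all of these steps by a single induction, Lemma~\ref{lem:weight}.
The idea is to fix one target and to consider all weightings in which adjacent
weights differ by a factor of exactly two. When a leaf is deleted, we are free
to give it twice or half the weight of its neighbour, and one of the two
choices always carries the induction. The root $r$ in~\eqref{eq:estimator} is
then simply a vertex of least weight. As a by-product, the target may be chosen
in advance (Theorem~\ref{thm:upper}). We do not reprove the exact stackability
criterion of~\cite{fb}, which is not needed here. The lower bound in
Section~\ref{sec:lower} is the argument of~\cite{ash}, included to make the
proof complete.

Several ingredients have earlier sources. The function $F$
in~\eqref{eq:transfer}, the comparison of weighted mass with weighted degree,
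and the use of occupied leaves in~\eqref{eq:leaf} come from~\cite{fb}.
Restriction to the subtree spanned by the pebbles and the target is used for
almost stacked configurations in~\cite[Theorem~5.3]{ash}. Deleting a leaf and
passing its surplus or debt to its neighbour is a known device in cover
pebbling; see Crull et al.~\cite{crull} and, for negative pebble counts,
Watson~\cite{watson} and Xia and Hong~\cite{xh}. Weights that double along
edges are standard in pebbling, notably in Hurlbert's weight function
lemma~\cite{hurlbert}. No result of these papers is assumed below.

\section{Configurations and the estimator}
Throughout, $T$ is a finite tree with $n\ge2$ vertices. A
\emph{configuration} $C$ assigns a nonnegative integer $C(v)$ to each vertex,
and its \emph{mass} is $\mass{C}=\sum_vC(v)$. A vertex $v$ is \emph{occupied}
if $C(v)>0$. For adjacent $u$ and $v$, the move $u\to v$ subtracts two from
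$C(u)$ and adds one to $C(v)$; it is \emph{legal} if $C(u)\ge2$.

A \emph{stack at $t$} is a configuration that is positive at $t$ and zero
elsewhere. We call $C$ \emph{stackable at $t$} if some sequence of legal moves,
possibly empty, turns it into a stack at $t$, and \emph{stackable} if there is
such a vertex $t$. Then $\stack(T)$ is the smallest $m\ge2$ such that all
configurations of mass exactly $m$ are stackable.

If $T$ has $L$ leaves, then
\begin{equation}\label{eq:compact}
 E_T(r)-1=L+\sum_{\deg_T(v)>1}\deg_T(v)2^{\dist(r,v)}.
\end{equation}
Indeed, either $r$ is not a leaf and $\ell_T(r)=L$, or $r$ is a leaf,
$\ell_T(r)=L-1$, and the term $v=r$ in~\eqref{eq:estimator} equals one.

\section{Weightings and rooted stackability}\label{sec:weights}
For the induction we use \emph{signed configurations}, which may take any
integer values. The definitions above apply to them unchanged. In particular, a
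legal move still needs two pebbles at its source, so it never turns a
nonnegative entry into a negative one.

Let $S$ be a finite tree, possibly with one vertex. A \emph{weighting} of $S$
assigns a positive real number $A_v$ to each vertex so that, on every edge, one
end has twice the weight of the other. For a signed configuration $C$ on $S$
put
\[
 \Phi_S(C,A)=\sum_{v\in V(S)}A_v\bigl(C(v)-\deg_S(v)\bigr).
\]
A \emph{sweep to $t$} is a sequence of legal moves that ends in a stack at $t$
and during which every vertex of $S$ is occupied at some moment. The initial
and final moments count.

\begin{lemma}[Weight lemma]\label{lem:weight}
Let $C$ be a signed configuration on $S$ and let $t\in V(S)$. If
$\Phi_S(C,A)>0$ for every weighting $A$ of $S$, then $C$ admits a sweep to $t$.
\end{lemma}

\begin{proof}
We use induction on $|V(S)|$. If $t$ is the only vertex, the hypothesis says
that $C(t)>0$, and the empty sequence is a sweep. Otherwise choose a leaf
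$v\ne t$, let $p$ be its neighbour, and put $x=C(v)$. Let $C'$ be the
restriction of $C$ to $S'=S-v$, with the entry at $p$ changed to
$C'(p)=C(p)+F(x)$, where
\begin{equation}\label{eq:transfer}
 F(x)=\begin{cases}
 2x-3&\text{if }x\le1,\\
 x/2&\text{if $x\ge2$ is even},\\
 (x-3)/2&\text{if $x\ge3$ is odd}.
 \end{cases}
\end{equation}

\emph{The hypothesis passes to $C'$.} Extend a given weighting $A$ of $S'$ to
$S$ by setting $A_v=2A_p$ if $x\le1$ and $A_v=A_p/2$ if $x\ge2$. Deleting $v$
lowers the degree of $p$ by one, so
\[
 \Phi_{S'}(C',A)-\Phi_S(C,A)=A_p\bigl(F(x)+1\bigr)-A_v(x-1).
\]
The right side is zero if $x\le1$. It is nonnegative if $x\ge2$, since then
$F(x)+1\ge(x-1)/2$. Hence $\Phi_{S'}(C',A)>0$ for every $A$, and by induction
$C'$ admits a sweep $\pi$ to $t$ in $S'$.

\emph{The sweep lifts to $S$.} Starting from $C$, play $v\to p$ for as long as
it is legal. If $x$ is positive and even, this empties $v$ and produces $C'$ on
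$S'$, and we finish by playing $\pi$.

In the other cases the entry left at $v$ is some $y\le1$: namely $y=x$ if
$x\le1$, and $y=1$ if $x\ge3$ is odd. In both cases~\eqref{eq:transfer} shows
that on $S'$ we now have $C'$ with $3-2y>0$ extra pebbles at $p$. Extra pebbles
cannot make a move illegal. So play $\pi$ up to a moment at which $p$ would be
occupied without them; there is such a moment because $\pi$ is a sweep. Now $p$
holds at least $4-2y$ pebbles. Play $p\to v$ exactly $2-y$ times, which raises
the entry at $v$ to two, and then play $v\to p$ once. This empties $v$ and
lowers the entry at $p$ by $2(2-y)-1=3-2y$, which removes exactly the extra
pebbles. Finish by playing the rest of $\pi$.

In every case we reach a stack at $t$. The vertex $v$ is occupied at some
moment because it makes a move. So is each vertex of $S'$, because at every
stage of $\pi$ it holds at least as many pebbles as in the run from $C'$.
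\end{proof}

\begin{remark}
On the three-vertex path with the left end as target, the reductions turn
$(6,0,1)$ into $(6,-1)$ and then into $(1)$. Lifting once gives
\[
 (6,-1)\to(4,0)\to(2,1)\to(0,2)\to(1,0).
\]
The second lift clears the right end when the run above reaches $(2,1)$:
\[
 (6,0,1)\to(4,1,1)\to(2,2,1)\to(2,0,2)\to(2,1,0)\to(0,2,0)\to(1,0,0).
\]
\end{remark}

\section{An extremal configuration}\label{sec:lower}
From now on all configurations are nonnegative. Fix $r\in V(T)$ and put
$A_v=2^{\dist(r,v)}$. Form $C_r$ by placing one pebble on each leaf and then
adding $\sum_{\deg_T(v)>1}\deg_T(v)A_v$ pebbles at $r$. By~\eqref{eq:compact},
$\mass{C_r}=E_T(r)-1$.

\begin{theorem}[Csern\'ak and Soukup~\cite{ash}]\label{thm:lower}
The configuration $C_r$ is not stackable.
\end{theorem}

\begin{proof}
Let $w(C)=\sum_vA_vC(v)$. For an edge $e=pv$ with $p$ nearer to $r$, let
$c_e=A_p+A_v=3A_p$. Since $A_r=1$,
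\[
 w(C_r)=\sum_v\deg_T(v)A_v=\sum_{e\in E(T)}c_e.
\]
The move $p\to v$ preserves $w$, and the move $v\to p$ lowers it by $c_e$.
Thus $w$ never increases and is always divisible by three.

Suppose that we reach a stack of $s\ge1$ pebbles at $t$. Let $P$ be the path
from $r$ to $t$, and let $k$ be its length. The final weight $2^ks$ is
divisible by three, so $s\ge3$.

If the edge $e=pv$ is not on $P$, the component of $T-e$ containing $v$ misses
$t$ and contains a leaf of $T$. It therefore starts with a pebble and ends with
none, and the only move that can empty it is $v\to p$. So each edge $e$ outside
$P$ causes a loss of at least $c_e$, and
\[
 3\cdot2^k\le2^ks\le\sum_{e\in E(P)}c_e=3(1+2+\dots+2^{k-1})=3(2^k-1),
\]
which is impossible.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $C$ be a configuration on $T$ with $\mass{C}\ge\estim(T)$, and let $t$ be a
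vertex that is occupied or is not a leaf. Then $C$ is stackable at $t$.
\end{theorem}

\begin{proof}
Let $S$ be the union of the paths from $t$ to the occupied vertices. This
subtree carries all the pebbles. A leaf of $T$ can lie on one of these paths
only as an end, so every leaf of $T$ in $S$ is occupied. By
Lemma~\ref{lem:weight}, it suffices to show that $\Phi_S(C,A)>0$ for each
weighting $A$ of $S$.

Let $r$ be a vertex of $S$ of least weight, and rescale $A$ so that $A_r=1$.
The weight at most doubles along each edge, so
\[
 1\le A_v\le2^{\dist(r,v)}\qquad(v\in V(S)).
\]
If $v\in V(S)$ is a leaf of $T$, then $C(v)\ge1\ge\deg_S(v)$, and hence
\begin{equation}\label{eq:leaf}
 A_v\bigl(C(v)-\deg_S(v)\bigr)\ge C(v)-1.
\end{equation}
For every other $v\in V(S)$ we use
\[
 A_v\bigl(C(v)-\deg_S(v)\bigr)\ge C(v)-\deg_T(v)2^{\dist(r,v)}.
\]
Sum over $V(S)$. The subtracted terms add up to at most the right side
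of~\eqref{eq:compact}, so
\[
 \Phi_S(C,A)\ge\mass{C}-\bigl(E_T(r)-1\bigr)\ge1.\qedhere
\]
\end{proof}

\section{The stacking formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\estim(T)\ge2$ by~\eqref{eq:compact}. Theorem~\ref{thm:upper}, applied
with any occupied vertex as target, gives $\stack(T)\le\estim(T)$.

It remains to find a nonstackable configuration of each mass $m$ with
$2\le m<\estim(T)$; we argue as in~\cite{ash,fb}. For $m\le n$, single pebbles
on $m$ different vertices will do, since they allow no move. For $m>n$, choose
$r$ with $E_T(r)=\estim(T)$, so that $\mass{C_r}\ge m$. A configuration with
more than $n$ pebbles always allows a move, and a move lowers the mass by one.
We can therefore play from $C_r$ until the mass is $m$. The result is not
stackable, since otherwise $C_r$ would be, contrary to
Theorem~\ref{thm:lower}.
\end{proof}

The same two bounds determine the threshold for a prescribed internal target.

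\begin{corollary}
Let $t$ be a vertex of $T$ that is not a leaf. The smallest $m\ge2$ such that
all configurations of mass $m$ are stackable at $t$ is $\estim(T)$.
\end{corollary}

\begin{proof}
It is at most $\estim(T)$ by Theorem~\ref{thm:upper}, and at least
$\stack(T)=\estim(T)$ by definition.
\end{proof}

Unoccupied leaves must be excluded in Theorem~\ref{thm:upper}. On a single edge
the estimator is $3$, and the only move from $(3,0)$ leads to $(1,1)$, so
$(3,0)$ is not stackable at its empty end.

\subsection*{Verification and use of AI tools}
This note was prepared by an AI system. Its arguments use no computation and
have not been machine checked. The Lean development reported in~\cite{fb}
verifies Theorem~\ref{thm:main} through the original proof.

\end{document}
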